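\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{The Computational Threshold of the Anti-ferromagnetic\\ Ising Model on Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the anti-ferromagnetic Ising model on a hypergraph, each monochromatic hyperedge multiplies the weight of a configuration by $\beta<1$. On graphs of maximum degree $\Delta$, the partition function can be approximated for every external field when $\beta\ge 1-\frac2\Delta$, and approximation is NP-hard at zero field below this value. For hypergraphs, Lu, Yang and Zhang gave an FPTAS when $\beta\ge 1-\frac{2}{2e^{-1/2}\Delta+3}$ and asked whether the gap can be closed. We close it for every $\Delta$, with no restriction on the sizes or the intersections of the hyperedges. There is an FPTAS for all $\beta>1-\frac2\Delta$, and for $\Delta\ge3$ there is an FPRAS at the critical value as well. Both results hold for non-uniform two-state spin systems. We also show that the field-dependent refinement of the threshold, which holds on graphs, fails on hypergraphs.
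\end{abstract}

\section{Introduction}

For anti-ferromagnetic two-state spin systems on graphs of bounded degree, approximate counting becomes hard exactly where the Gibbs measure on the regular tree stops being unique. The correlation decay method of Weitz~\cite{Wei06} gives a deterministic fully polynomial-time approximation scheme (FPTAS) inside the uniqueness region~\cite{SST14,LLY13}. Outside it, even a randomized scheme (FPRAS) would imply $\mathrm{NP}=\mathrm{RP}$~\cite{SS14,GSV16}. On the boundary, the Glauber dynamics was recently shown to mix in polynomial time~\cite{CCYZ25,CJMYZ26}. For the Ising model with maximum degree $\Delta\ge3$ and the worst external field, the transition is at $\beta=1-\frac2\Delta$.

Interactions among more than two particles are described by hypergraphs. The closest earlier work is that of Lu, Yang and Zhang~\cite{LYZ16}. They proved that the hardcore model has the same threshold on hypergraphs as on graphs. For the anti-ferromagnetic Ising model they obtained an FPTAS when
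\begin{equation}\label{eq:old}
\beta\ge 1-\frac{2}{2e^{-1/2}\Delta+3},
\end{equation}
and left the remaining range open. Later work improved the bounds for independent sets in hypergraphs with large edges~\cite{BGGGS19,HSZ19}, treated the ferromagnetic hypergraph Ising model through Lee--Yang theorems~\cite{LSS19}, and gave samplers for the anti-ferromagnetic model on random hypergraphs~\cite{Eft20}. Hardness for uniform hypergraphs of large degree was studied in~\cite{GG16}. To our knowledge, \eqref{eq:old} has remained the best bound for general hypergraphs.

\subsection{Our results}

The models are defined in Section~\ref{sec:prelim}. Our main result replaces \eqref{eq:old} by the threshold for graphs.

\begin{theorem}\label{thm:fptas}
Fix $\Delta\ge2$, $\lambda>0$ and $1-\frac2\Delta<\beta\le1$. There is an FPTAS for the partition function of the Ising model with interaction $\beta$ and external field $\lambda$ on hypergraphs of maximum degree at most $\Delta$.
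\end{theorem}

For example, when $\Delta=3$, condition \eqref{eq:old} needs $\beta$ to be at least about $0.699$, while Theorem~\ref{thm:fptas} needs $\beta>1/3$. With randomness we also reach the critical value, and the field need not be fixed.

\begin{theorem}\label{thm:fpras}
Fix $\Delta\ge3$. There is an FPRAS for the partition function of the Ising model on hypergraphs of maximum degree at most $\Delta$, where $\beta\in[1-\frac2\Delta,1]$ and $\lambda>0$ are part of the input.
\end{theorem}

Graphs are hypergraphs, so the problem is hard for $\beta<1-\frac2\Delta$ and $\lambda=1$ by~\cite{SS14,GSV16}. Hence, for $\Delta\ge3$ and $0<\beta<1$, and assuming $\mathrm{NP}\neq\mathrm{RP}$, there is an FPRAS for all fields \emph{if and only if} $\beta\ge1-\frac2\Delta$.

On graphs, a strong field restores uniqueness for any $\beta>0$, and with it an FPTAS~\cite{SST14,LLY13}. One might hope that uniqueness for the given pair $(\beta,\lambda)$ also suffices on hypergraphs, in analogy with the hardcore model. It does not.

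\begin{proposition}\label{prop:field}
Let $\Delta\ge3$ and $0<\beta<(1-\frac2\Delta)^2$. Unless $\mathrm{NP}=\mathrm{RP}$, for every sufficiently large $\lambda$ there is no FPRAS for the Ising model with parameters $(\beta,\lambda)$ on hypergraphs of maximum degree $\Delta$.
\end{proposition}

\subsection{Our techniques}

We start from the recursion of~\cite{LYZ16}. The message that a hyperedge sends to a vertex depends on two probabilities: that its other vertices are all $1$, and that they are all $0$. In~\cite{LYZ16} each is expanded as a product of conditional marginals, and the factors of the two products are treated as unrelated. The worst case then has a vertex that is very likely to be $1$ in the first product and very likely to be $0$ in the second. This is the source of the constant $e^{-1/2}$.

We observe that such a vertex has the same external field in both products. In at least one of them, its incoming messages must therefore move it far from that field. Messages near the ends of their range are insensitive to perturbation, so the vertex passes on less error. We express this by a pair of potential functions, one for edges and one for vertices. Together with H\"older's inequality, they handle all hyperedges of size at least five. For sizes three and four we replace the two products by exact covariance identities.

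These identities use more conditional marginals than are needed to determine the message, and they do not come from a recursive formula. Our algorithm therefore searches, at each small hyperedge, for all local distributions that agree with the recursive estimates. Solving a constant-size problem at each node of a recursion is an idea of Chen, Feng, Guo, Zhang and Zou~\cite{CFGZZ24}, who build on Moitra~\cite{Moi19}. Our step contracts only small errors, so we obtain initial estimates by switching on the interaction in constantly many stages. Large hyperedges are handled by asking for less accuracy from their vertices, as in~\cite{LLY13,LYZ16}.

At the critical value we combine our influence bound with the localization method of Chen and Eldan~\cite{CE22}, following its use for critical systems on graphs~\cite{CCYZ25} and the edge-tilting scheme of~\cite{CJMYZ26}. The additional point is that large hyperedges are strictly subcritical, so only those of size at most four have to be tilted.

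\subsection{Discussion and open problems}

Our algorithm at $\beta=1-\frac2\Delta$ is randomized. We do not know an FPTAS there, even for graphs. The exponent in the running time of our FPTAS depends on $\Delta$, $\beta$ and $\lambda$, and we have not optimized it. For zero-field models on graphs, the dependence on $\Delta$ was recently removed~\cite{YZ26}.

The threshold we find is for the class of all hypergraphs and all fields. We do not determine the threshold for a given field $\lambda\ne1$, or for $k$-uniform hypergraphs with a given $k\ge3$. Proposition~\ref{prop:field} shows that the first of these differs in general from its counterpart for graphs.

\section{Preliminaries}\label{sec:prelim}

An \emph{instance} $G$ consists of a set $V$ of $n$ vertices, a multiset $\mathcal E$ of nonempty subsets of $V$ called edges, fields $\lambda_v>0$, and edge parameters $\beta_e,\gamma_e\in(0,1]$. The degree of a vertex is the number of edges containing it. We call $a_e=1-\gamma_e$ and $b_e=1-\beta_e$ the \emph{penalties} of $e$. A configuration $\sigma\in\{0,1\}^V$ has weight
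\[
w(\sigma)=\prod_{v\in V}\lambda_v^{\sigma_v}\prod_{e\in\mathcal E}w_e(\sigma),
\qquad
w_e(\sigma)=1-a_e\ind[\sigma_e=\one]-b_e\ind[\sigma_e=\zero].
\]
The partition function is $Z(G)=\sum_\sigma w(\sigma)$ and the Gibbs measure is $\mu_G=w/Z(G)$. The Ising model is the case $\beta_e=\gamma_e=\beta$ and $\lambda_v=\lambda$. Theorems~\ref{thm:fptas} and~\ref{thm:fpras} are special cases of the following result, whose first part also strengthens the general theorem of~\cite{LYZ16}.

\begin{theorem}\label{thm:general}
Consider instances of maximum degree at most $\Delta$ with all $\beta_e,\gamma_e\in[\beta,1]$.
\begin{enumerate}
\item For fixed $\Delta\ge2$, $\beta>1-\frac2\Delta$ and $\Lambda\ge1$, there is an FPTAS for $Z(G)$ on the instances with all $\lambda_v\in[1/\Lambda,\Lambda]$.
\item For fixed $\Delta\ge3$ and $\beta=1-\frac2\Delta$, the Glauber dynamics has relaxation time $n^{O_\Delta(1)}$ for arbitrary fields, and there is an FPRAS for $Z(G)$.
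\end{enumerate}
\end{theorem}

Throughout, $d=\Delta-1$, and $\beta>0$ is a lower bound on all $\beta_e,\gamma_e$ that satisfies $\beta\ge1-\frac2\Delta$.

\paragraph{Pinning.} To pin a vertex to $1$ in an edge $e$, remove it from $e$ and set $b_e=0$. To pin it to $0$, remove it and set $a_e=0$. An edge that becomes empty contributes a constant and is discarded. For a partial configuration $\tau$, let $G^\tau$ be obtained by pinning each assigned vertex in all its edges and deleting it. Then $\mu_{G^\tau}$ is $\mu_G$ conditioned on $\tau$.

\paragraph{Rates.} The \emph{rate} of an edge $e$ is $\frac\Delta2\max\{a_e,b_e\}$, with one exception. If $\Delta\ge3$, and either $|e|\ge5$ or $a_eb_e=0$, we multiply this number by
\[
\theta_0=1-\tfrac1{1500}.
\]
Rates are at most $1$, and pinning does not increase them.

\paragraph{Adding edges.} List the edges as $e_1,e_2,\dots$, and let $G_{<j}$ contain only those before $e_j$. Then
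\begin{equation}\label{eq:product}
Z(G)=\prod_{v}(1+\lambda_v)\prod_j\E_{\mu_{G_{<j}}}[w_{e_j}].
\end{equation}
There are at most $\Delta n$ factors in the second product, and each lies in $[\beta,1]$. Every vertex of $e_j$ has degree at most $d$ in $G_{<j}$.

\section{FPTAS above the Threshold}

\subsection{Recursion for marginal ratios}\label{sec:recursion}

For a vertex $u$, put
\[
h(G,u)=\ln\frac{\mu_G(\sigma_u=1)}{\lambda_u\,\mu_G(\sigma_u=0)}.
\]
Let $e_1,\dots,e_k$ be the edges containing $u$, and let $S_i=e_i\setminus\{u\}$. Form $G_i$ by deleting $e_i$, pinning $u$ to $0$ in $e_1,\dots,e_{i-1}$ and to $1$ in $e_{i+1},\dots,e_k$, and deleting $u$. Let $p_i$ and $q_i$ be the probabilities under $\mu_{G_i}$ that $S_i$ is all $1$ and all $0$. Both equal $1$ if $S_i$ is empty.

\begin{lemma}[\cite{LYZ16}]\label{lem:recursion}
We have $h(G,u)=\sum_{i=1}^kx_i$, where $x_i=\ln\dfrac{1-a_{e_i}p_i}{1-b_{e_i}q_i}$.
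\end{lemma}

\begin{proof}
For $0\le i\le k$, consider the system on $V\setminus\{u\}$ in which $e_1,\dots,e_i$ read $\sigma_u$ as $0$ and the other edges read it as $1$. Let $Z^{(i)}$ be its partition function. Then $h(G,u)=\ln(Z^{(0)}/Z^{(k)})$. Systems $i-1$ and $i$ differ only in $e_i$, so $Z^{(i-1)}/Z^{(i)}=e^{x_i}$.
\end{proof}

A \emph{query} is a pair $(G,u)$ in which $u$ has degree at most $d$. Since $|x_i|\le\ln(1/\beta)$, a query has $|h(G,u)|\le H:=d\ln(1/\beta)$. For $\Delta\ge3$ we have $H\le d\ln\frac{d+1}{d-1}\le\ln9$. If $v\in S_i$ and $\tau$ assigns values to a subset of $S_i\setminus\{v\}$, then $(G_i^\tau,v)$ is a query with fewer edges. We call it a \emph{child} at $e_i$.

\subsection{Contraction of the recursion}

For $\Delta\ge3$ we use the potentials
\[
\varphi(x)=\frac1d\Big(1-\frac34(d^2-1)\sinh^2\frac x2\Big),
\qquad
\psi(h)=\min\Big\{1,\ \frac98-\frac3{32}e^{|h|}\Big\}.
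\]
For $\Delta=2$ we take $\varphi\equiv\psi\equiv1$. In both cases $\frac1{4d}\le\varphi(x)\le\frac1d$ for $|x|\le\ln(1/\beta)$. On $[-H,H]$ the function $\psi$ is $1$-Lipschitz and takes values in $[\frac14,1]$. The following elementary inequality is proved in Appendix~\ref{app:vertex}.

\begin{lemma}\label{lem:vertex}
If $k\le d$ and $|x_i|\le\ln(1/\beta)$ for all $i$, then $\sum_{i=1}^k\varphi(x_i)\le\psi\big(\sum_{i=1}^kx_i\big)$.
\end{lemma}

The main lemma concerns one edge. Let $S$ be a nonempty set with fields $\lambda_v$, let $\nu$ be a distribution of full support on $\{0,1\}^S$, and let $F:\{0,1\}^S\to\mathbb R$. For $v\in S$ and an assignment $\tau$ to a subset of $S\setminus\{v\}$, define
\[
h_{v,\tau}(\nu)=\ln\frac{\nu(\sigma_v=1\mid\tau)}{\lambda_v\,\nu(\sigma_v=0\mid\tau)},
\qquad
r_{v,\tau}(F)=\E_\nu[F\mid\tau,\sigma_v=1]-\E_\nu[F\mid\tau,\sigma_v=0].
\]
Call $F$ \emph{admissible} if $|r_{v,\tau}(F)|\le\psi(h_{v,\tau}(\nu))$ for all $v,\tau$. Write
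\[
p=\nu(\one),\qquad q=\nu(\zero),\qquad \alpha=F(\one)-\E_\nu F,\qquad\zeta=\E_\nu F-F(\zero),
\]
and, for penalties $a,b\in[0,1-\beta]$,
\[
x(\nu)=\ln\frac{1-ap}{1-bq},\qquad \Gamma(F)=\frac{ap\alpha}{1-ap}+\frac{bq\zeta}{1-bq}.
\]
If $\nu$ is replaced by the distribution proportional to $\nu e^{sF}$, then the derivatives of $h_{v,\tau}$ and $x$ at $s=0$ are $r_{v,\tau}(F)$ and $-\Gamma(F)$.

\begin{lemma}\label{lem:edge}
Let $\theta$ be the rate of an edge of size $|S|+1$ with penalties $a,b$. Every admissible $F$ satisfies $|\Gamma(F)|\le\theta\,\varphi(x(\nu))$.
\end{lemma}

The proof is postponed to Section~\ref{sec:edge}. We first deduce a bound on influences. Call $F:\{0,1\}^V\to\mathbb R$ \emph{local} if it is a constant plus $\sum_ef_e(\sigma_e)+\sum_vf_v(\sigma_v)$, where all $|f_e|,|f_v|\le1$. Put $r_u(F)=\E_{\mu_G}[F\mid\sigma_u=1]-\E_{\mu_G}[F\mid\sigma_u=0]$.

\begin{lemma}\label{lem:influence}
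Suppose that all edges have rate at most $\theta<1$, and let $K=8\Delta/(1-\theta)$. For arbitrary fields and every local $F$, we have $|r_u(F)|\le K\psi(h(G,u))$ if $u$ has degree at most $d$, and $|r_u(F)|\le3K$ for every $u$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. The term $f_u$ contributes at most $2$. For the other terms, pass through the systems $0,\dots,k$ of the proof of Lemma~\ref{lem:recursion}, and let each $f_{e_j}$ read the same value of $\sigma_u$ as $e_j$ does.

In step $i$, the term $f_{e_i}$ contributes at most $2$. The remaining terms form a local function $F_i$ on $G_i$, which is the same on both sides of the step. The two measures are proportional to $\mu_{G_i}\cdot(1-a_{e_i}\ind[\sigma_{S_i}=\one])$ and $\mu_{G_i}\cdot(1-b_{e_i}\ind[\sigma_{S_i}=\zero])$. If $S_i$ is empty they coincide. Otherwise the expectations of $F_i$ differ by $-\Gamma(\bar F_i)$, where $\nu$ is the marginal of $\mu_{G_i}$ on $S_i$ and $\bar F_i=\E_{\mu_{G_i}}[F_i\mid\sigma_{S_i}]$. The induction hypothesis for the children at $e_i$ says that $\bar F_i/K$ is admissible. Lemma~\ref{lem:edge} gives
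\[
|r_u(F)|\le2+2k+K\theta\sum_{i=1}^k\varphi(x_i).
\]
If $k\le d$, Lemma~\ref{lem:vertex} bounds this by $2\Delta+K\theta\psi(h(G,u))$, which is at most $K\psi(h(G,u))$ because $\psi\ge\frac14$. If $k=\Delta$, it is at most $2+2\Delta+K\Delta/d\le3K$.
\end{proof}

\subsection{The algorithm}

Assume the hypotheses of the first part of Theorem~\ref{thm:general}. All rates are at most $\theta:=\max\{\frac12,\frac\Delta2(1-\beta)\}<1$. Constants in this subsection depend only on $\Delta,\beta,\Lambda$. An estimate $\hat h\in[-H,H]$ of a query with value $h$ is \emph{$\eps$-accurate} if $|\hat h-h|\le\eps\psi(h)$.

Let $\rho=\Lambda e^H/(1+\Lambda e^H)$. The marginal probabilities of a query, and those computed from any estimate, lie in $[1-\rho,\rho]$. Choose $m_0\ge1$ such that
\begin{equation}\label{eq:large}
2m^2\rho^{m-1}/\beta\le\theta/(4d)\qquad\text{for all }m>m_0.
\end{equation}
Call $e_i$ \emph{small} if $m=|S_i|\le m_0$, and \emph{large} otherwise. At a small edge we use all children. At a large edge we order $S_i$ and use only the at most $2m$ children in which the predecessors of $v$ are all pinned to $1$ or all pinned to $0$.

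\begin{lemma}\label{lem:step}
There are constants $0<\eta\le\frac12$ and $\theta'<1$ with the following property. Let $0<\eps\le\eta$. Given $\eps$-accurate estimates of the children at small edges, and $m\eps$-accurate estimates of the children used at each large edge with $|S_i|=m$, one can compute a $\theta'\eps$-accurate estimate of a query in time $\mathrm{poly}(|G|,1/\eps)$.
\end{lemma}

\begin{proof}
We compute each $x_i$ with error at most $\theta\eps\varphi(x_i)+O(\eps^2)$. We then add the results and move the sum to the nearest point of $[-H,H]$. By Lemma~\ref{lem:vertex} the error is at most $\theta\eps\psi(h)+O(\eps^2)$, which proves the lemma with $\theta'=(1+\theta)/2$ and $\eta$ small. Arithmetic to accuracy $O(\eps^2)$ suffices. If $S_i$ is empty, $x_i$ is explicit.

At a large edge, compute $p_i$ and $q_i$ as products of $m$ estimated conditional marginals. Each factor is at most $\rho$ and has error at most $m\eps$. So each product has error at most $m^2\rho^{m-1}\eps$, and by \eqref{eq:large} the error in $x_i$ is at most $\theta\eps\varphi(x_i)$.

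At a small edge, let $\nu$ be the true marginal on $S=S_i$, and let $\hat h_{v,\tau}$ be the given estimates of $h_{v,\tau}(\nu)$. The values of $\ln\nu$ lie in $[m_0\ln(1-\rho),0]$. Enumerate the functions $f$ on $\{0,1\}^S$ whose values are multiples of $\eps^2$ in $[m_0\ln(1-\rho)-1,0]$. There are $\eps^{-O(1)}$ of them. Let $\nu_f\propto e^f$, and \emph{keep} $f$ if
\[
|h_{v,\tau}(\nu_f)-\hat h_{v,\tau}|\le\eps\psi(\hat h_{v,\tau})+3\eps^2\qquad\text{for all }v,\tau.
\]
Output the midpoint of the largest and smallest values of $x(\nu_f)$ over the kept $f$.

Let $f^*$ be $\ln\nu$ rounded down to the grid. Rounding changes each $h_{v,\tau}$ by at most $\eps^2$, and $\psi$ is $1$-Lipschitz. So $f^*$ is kept, with a margin of $\eps^2$ for numerical error, and $x(\nu_{f^*})=x(\nu)+O(\eps^2)$.

For a kept $f$, put $F_f=\ln(\nu_f/\nu)$. The tests in which $\tau$ assigns all of $S\setminus\{v\}$ show that flipping one coordinate changes $F_f$ by $O(\eps)$. Since $\E_\nu e^{F_f}=1$, it follows that $\|F_f\|_\infty=O(\eps)$. Taylor expansion at $\nu$ gives
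\[
h_{v,\tau}(\nu_f)=h_{v,\tau}(\nu)+r_{v,\tau}(F_f)+O(\eps^2),\qquad
x(\nu_f)=x(\nu)-\Gamma(F_f)+O(\eps^2).
\]
If $f$ and $g$ are both kept, then $|r_{v,\tau}(F_f-F_g)|\le(2\eps+O(\eps^2))\psi(h_{v,\tau}(\nu))$ for all $v,\tau$. Lemma~\ref{lem:edge} now gives $|x(\nu_f)-x(\nu_g)|\le2\theta\eps\varphi(x(\nu))+O(\eps^2)$. The midpoint is within half of this bound of $x(\nu_{f^*})$, as required.
\end{proof}

\begin{lemma}\label{lem:start}
A $\theta'\eta$-accurate estimate of any query can be computed in polynomial time.
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $G[s]$ be $G$ with all penalties multiplied by $s$, and let $h_s=h(G[s],u)$. The derivative of $h_s$ is $r_u(F)$, evaluated in $G[s]$, for $F=\sum_e\partial_s\ln w_e$. The function $\beta F$ is local, so $|\partial_sh_s|\le K/\beta$ by Lemma~\ref{lem:influence}.

Choose a constant integer $J$ with $2K/(\beta J)\le(1-\theta')\eta/4$. Since $\psi$ is $1$-Lipschitz and at least $\frac14$, a $\theta'\eta$-accurate estimate at $s=(j-1)/J$ is $\eta$-accurate at $s=j/J$. Scaling commutes with taking children. Thus Lemma~\ref{lem:step} with $\eps=\eta$ turns $\theta'\eta$-accurate estimates of the children at $s=(j-1)/J$ into a $\theta'\eta$-accurate estimate of the query at $s=j/J$. At $s=0$ every query has value $0$. The resulting recursion has depth $J$ and makes $O(n)$ calls at each node.
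\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, part 1]
To obtain an $\eps$-accurate estimate, use Lemma~\ref{lem:start} if $\eps\ge\theta'\eta$. Otherwise use Lemma~\ref{lem:step}, recursively asking for accuracy $\eps/\theta'$ at small edges and $m\eps/\theta'$ at large edges. Let $N(\eps)$ be the largest possible number of calls of the second kind. Then $N$ is non-increasing, $N(\eps)=0$ for $\eps\ge\theta'\eta$, and otherwise
\[
N(\eps)\le1+d\max\Big\{m_03^{m_0}N(\eps/\theta'),\ \max_{m>m_0}2m\,N(m\eps)\Big\}.
\]
Take a constant $c\ge1$ such that $dm_03^{m_0}(\theta')^{c}\le\frac12$ and $2dm^{1-c}\le\frac12$ for all $m\ge2$. Induction gives $N(\eps)\le\eps^{-c}$. Each such call makes $O(n)$ direct calls to Lemma~\ref{lem:start}, so the total time is polynomial in the input size and $1/\eps$.

Finally, the $j$th factor in \eqref{eq:product} is $1-a_{e_j}p-b_{e_j}q$, where $p$ and $q$ are products of at most $n$ marginals of queries. Estimating these queries to accuracy $\beta\eps/(8\Delta n^2)$ gives $Z(G)$ within a factor $e^{\pm\eps}$.
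\end{proof}

\subsection{Correlation decay at a hyperedge}\label{sec:edge}

We now prove Lemma~\ref{lem:edge}. Since $-F$ is also admissible, it suffices to bound $\Gamma(F)$ from above. Order $S=\{v_1,\dots,v_m\}$. Let $y_j$ be the probability that $v_j$ is $1$ given that its predecessors are all $1$, and let $r_j^1$ be the value of $r_{v_j,\tau}(F)$ for this pinning. Let $z_j$ be the probability that $v_j$ is $0$ given that its predecessors are all $0$, and define $r_j^0$ likewise. Revealing the coordinates in order gives
\begin{equation}\label{eq:chain}
p=\prod_jy_j,\qquad q=\prod_jz_j,\qquad\alpha=\sum_j(1-y_j)r_j^1,\qquad\zeta=\sum_j(1-z_j)r_j^0.
\end{equation}
Put $\pi=y_1=1-z_1$, so that $p\le\pi\le1-q$. Using $|r|\le1$ and $1-y\le\ln(1/y)$, we get
\begin{equation}\label{eq:crude}
\alpha\le1-\pi+\ln\frac\pi p,\qquad\zeta\le\pi+\ln\frac{1-\pi}q.
\end{equation}
In particular,
\begin{equation}\label{eq:crude2}
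\alpha\le\ln\frac1p,\qquad\zeta\le\ln\frac1q,\qquad p\alpha\le\pi(1-p),\qquad q\zeta\le(1-\pi)(1-q).
\end{equation}
The last two bounds give $\Gamma(F)\le a\pi+b(1-\pi)\le\max\{a,b\}$. This proves the lemma for $\Delta=2$.

From now on $\Delta\ge3$. The bounds \eqref{eq:crude} alone allow $p\alpha+q\zeta=e^{-1/2}$, which is the constant in \eqref{eq:old}. The next lemma brings it down to $\frac12$.

\begin{lemma}\label{lem:half}
Let $F$ be admissible, and put $T=p\alpha+q\zeta$ and $\delta=p-q$. Then $T\le\frac12-\frac38\delta^2$. If $m\ge4$, then $T\le\frac12-\frac1{500}-\frac38\delta^2$.
\end{lemma}

\begin{proof}
Note that $T=\Cov_\nu(F,\ind[\sigma=\one]-\ind[\sigma=\zero])$. With $\pi_v=\nu(\sigma_v=1)$ we also have
\begin{equation}\label{eq:cov}
\Cov_\nu(F,\sigma_v)=\pi_v(1-\pi_v)\,r_{v,\varnothing}(F)\le\pi_v(1-\pi_v).
\end{equation}

\medskip\noindent\emph{The case $m\le2$.} Here $\ind[\sigma=\one]-\ind[\sigma=\zero]=\frac2m\sum_v\sigma_v-1$. So the average of the $\pi_v$ is $(1+\delta)/2$. By \eqref{eq:cov} and concavity, $T\le\frac2m\sum_v\pi_v(1-\pi_v)\le(1-\delta^2)/2$.

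\medskip\noindent\emph{The case $m=3$.} Subtract a constant so that $\E_\nu F=0$. Let $g_v^1$ be the probability that $v$ is the only $0$, and $g_v^0$ the probability that $v$ is the only $1$. Let $\bar r_v^1$ and $\bar r_v^0$ be the values of $r_{v,\tau}(F)$ when the other two vertices are both pinned to $1$ and both pinned to $0$. Write $|\sigma|=\sum_v\sigma_v$, and set
\[
X=\sum_vg_v^1\bar r_v^1,\quad Y=\sum_vg_v^0\bar r_v^0,\quad t_1=\nu(|\sigma|\ge2),\quad t_0=1-t_1,\quad y=\frac p{t_1},\quad z=\frac q{t_0}.
\]
Let $\Phi=\E_\nu[F\,\ind[|\sigma|\ge2]]=-\E_\nu[F\,\ind[|\sigma|\le1]]$. The two expressions give $\Phi=t_1\alpha-X=t_0\zeta-Y$, and hence $T=(y+z)\Phi+yX+zY$. On the other hand,
\[
|\sigma|-\tfrac32=\ind[\sigma=\one]-\ind[\sigma=\zero]+\tfrac12\big(\ind[|\sigma|\ge2]-\ind[|\sigma|\le1]\big),
\]
so $\sum_v\Cov_\nu(F,\sigma_v)=T+\Phi$. Eliminating $\Phi$ yields
\begin{equation}\label{eq:three}
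(1+y+z)\,T=(y+z)\sum_v\Cov_\nu(F,\sigma_v)+yX+zY.
\end{equation}
The average of $2\pi_v-1$ is $\delta'=(2\delta+t_1-t_0)/3$. By \eqref{eq:cov}, the sum of the covariances is at most $\frac34(1-\delta'^2)$. Admissibility gives
\[
g_v^1\bar r_v^1\le\tfrac98g_v^1-\tfrac3{32}\,p/\lambda_v,\qquad
g_v^0\bar r_v^0\le\tfrac98g_v^0-\tfrac3{32}\,q\lambda_v.
\]
Also $yp/\lambda_v+zq\lambda_v\ge2yz\sqrt{t_0t_1}$. Substituting into \eqref{eq:three},
\begin{equation}\label{eq:three2}
(1+y+z)\,T\le\tfrac34(y+z)(1-\delta'^2)+\tfrac98\big(t_1y(1-y)+t_0z(1-z)\big)-\tfrac9{16}\,yz\sqrt{t_0t_1}.
\end{equation}
Appendix~\ref{app:three} shows that the right side is at most $(1+y+z)(\frac12-\frac38\delta^2)$.

\medskip\noindent\emph{The case $m\ge4$.} Put $A_j=y_je^{(1-y_j)r_j^1}$ and $B_j=z_je^{(1-z_j)r_j^0}$. These are at most $1$. By \eqref{eq:chain} and the inequality $t\le e^{t-1}$, every real $s$ satisfies
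\begin{equation}\label{eq:exp}
T+s\delta=p(\alpha+s)+q(\zeta-s)\le e^{-1}\Big(e^s\prod_{j=1}^4A_j+e^{-s}\prod_{j=1}^4B_j\Big).
\end{equation}
We bound a norm of each pair $(A_j,B_j)$.

For $j=1$, the function $\ln\big(\pi^2(\pi^2+(1-\pi)^2)\big)+4(1-\pi)$ vanishes at $\pi=1$ and has derivative
\[
\frac{2(1-\pi)(2\pi-1)^2}{\pi(\pi^2+(1-\pi)^2)}\ge0.
\]
Hence $A_1^4\le(\pi e^{1-\pi})^4\le\pi^2/(\pi^2+(1-\pi)^2)$. Adding the symmetric bound for $B_1$ gives $\|(A_1,B_1)\|_4\le1$.

For $j=2,3,4$, write $\lambda=\lambda_{v_j}$. Admissibility gives
\[
(1-y_j)r_j^1\le\tfrac98(1-y_j)-\tfrac3{32}\,y_j/\lambda,\qquad
(1-z_j)r_j^0\le\tfrac98(1-z_j)-\tfrac3{32}\,\lambda z_j.
\]
Since $te^{-ct}\le1/(ec)$ for $c>0$, we obtain
\[
A_j\le\frac{C}{1+\lambda^{-1}/12},\qquad B_j\le\frac C{1+\lambda/12},\qquad\text{where }C=\tfrac89e^{1/8}.
\]
Define $k>1$ by $(13/12)^k=2$. The function
\[
R(\lambda)=(1+\lambda/12)^k-1=\int_0^{1/12}k\lambda(1+t\lambda)^{k-1}\,dt
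\]
is log-convex in $\ln\lambda$, because each integrand is. Thus $R(\lambda)R(1/\lambda)\ge R(1)^2=1$. Equivalently, $\frac1{1+R(\lambda)}+\frac1{1+R(1/\lambda)}\le1$. Therefore $\|(A_j,B_j)\|_k\le C$.

Define $\ell$ by $\frac14+\frac3k+\frac1\ell=1$, so that $\ell=2.47\ldots<\frac52$. By H\"older's inequality, the right side of \eqref{eq:exp} is at most
\[
e^{-1}C^3(2\cosh\ell s)^{1/\ell}=2^{3/4}e^{-5/8}\Big(\frac{32}{39}\Big)^3(\cosh\ell s)^{1/\ell}\le0.498\,g(s),
\qquad g(s)=\Big(\cosh\frac{5s}2\Big)^{2/5}.
\]
Here the numerical factor is $0.4972\ldots$, and we used the monotonicity of power means. For $|s|\le\frac34$ we have $1\le g\le e^{3/4}<2.2$ and $g''=g+\frac32g^{-4}$. The last expression is convex in $g$ and is at most $\frac52$ at $g=1$ and at $g=2.2$. Hence $g(s)\le1+\frac54s^2$, and so $T+s\delta\le0.498+\frac23s^2$. Taking $s=\frac34\delta$ gives $T\le0.498-\frac38\delta^2$.
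\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge} for $\Delta\ge3$]
Let $\kappa=\max\{a,b\}\le2/\Delta$, which we may assume is positive, and let $\bar\kappa=1-\kappa\ge\frac13$. Put $\omega=\frac1{500}$ if $m\ge4$ or $ab=0$, and $\omega=0$ otherwise. Define
\[
P=\frac{ap}\kappa,\qquad Q=\frac{bq}\kappa,\qquad M=\frac12-\frac38(P-Q)^2,\qquad U=P\alpha+Q\zeta,\qquad W=U+PQ(1-\alpha-\zeta).
\]
We claim that
\begin{equation}\label{eq:claims}
U\le M-\omega,\qquad W\le1-P-Q+2PQ,\qquad W\le M.
\end{equation}

For the first claim, $U+\frac38(P-Q)^2$ is a convex function of $(P,Q)\in[0,p]\times[0,q]$, so it suffices to check the corners. Lemma~\ref{lem:half} handles $(p,q)$, and this corner is not needed when $ab=0$. At $(p,0)$, by \eqref{eq:crude2}, the value is at most $p\ln\frac1p+\frac38p^2\le\frac12-\frac1{32}$. To see the last inequality, use $p\ln\frac1p\le\frac1e$ for $p\le\frac12$ and $p\ln\frac1p\le\frac{1-p^2}2$ for $p\ge\frac12$. The corner $(0,q)$ is symmetric and $(0,0)$ is trivial.

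For the second claim, write $W=P(1-Q)\alpha+Q(1-P)\zeta+PQ$. By \eqref{eq:crude2}, $P\alpha\le\pi(1-P)$ and $Q\zeta\le(1-\pi)(1-Q)$. Hence $W\le(1-P)(1-Q)+PQ$.

The third claim follows from the first if $PQ=0$ or $\alpha+\zeta\ge1$. Otherwise assume by symmetry that $P\ge Q>0$. Since $\zeta<1-\alpha$, we have $W\le Q+(P-Q)\alpha$. The bound on $\alpha$ in \eqref{eq:crude} increases with $\pi$, and $P\le p\le\pi\le1-Q$. Using $\ln t\le(t-t^{-1})/2$ for $t\ge1$, we get
\[
\alpha\le Q+\ln\frac{1-Q}P\le Q+\frac{(1-P-Q)(1+P-Q)}{2P(1-Q)}.
\]
As $P-Q\le P(1-Q)$, this gives
\[
W\le(1+P-Q)\Big(Q+\frac{1-P-Q}2\Big)=\frac{1-(P-Q)^2}2\le M.
\]
This proves \eqref{eq:claims}.

Let $N=(1-\kappa P)(1-\kappa Q)\le1$ and $t=\kappa/(1+\bar\kappa)$. Then $N\,\Gamma(F)=\kappa(\bar\kappa U+\kappa W-\kappa PQ)$. The last two claims in \eqref{eq:claims} give $(1+\bar\kappa)W\le1-P-Q+2PQ+\bar\kappa M$. Together with the first claim,
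\begin{align*}
\frac{N\,\Gamma(F)}t
&\le(1+\bar\kappa)\bar\kappa(M-\omega)+\kappa(1-P-Q+2PQ+\bar\kappa M)-(1+\bar\kappa)\kappa PQ\\
&=N-\tfrac34\bar\kappa(P-Q)^2-(1+\bar\kappa)\bar\kappa\,\omega.
\end{align*}
For $x=x(\nu)$ we have $\sinh^2\frac x2=\kappa^2(P-Q)^2/(4N)$. Moreover $\kappa\le2/\Delta$ implies $4\bar\kappa/\kappa^2\ge d^2-1$ and $td\le\kappa\Delta/2$. Since $0<d\varphi(x)\le1$, we conclude that
\[
\Gamma(F)\le t\Big(d\varphi(x)-\frac\omega3\Big)\le\frac{\kappa\Delta}2\Big(1-\frac\omega3\Big)\varphi(x)=\theta\varphi(x).\qedhere
\]
\end{proof}

\section{FPRAS at the Threshold}

In this section $\Delta\ge3$, $\beta=1-\frac2\Delta\ge\frac13$ and $n\ge2$. For a distribution $\mu$ on $\{0,1\}^V$, let
\[
\mathcal D_\mu(f)=\sum_{\{\sigma,\sigma'\}}\frac{\mu(\sigma)\mu(\sigma')}{\mu(\sigma)+\mu(\sigma')}\big(f(\sigma)-f(\sigma')\big)^2,
\]
where the sum is over pairs at Hamming distance one and $0/0=0$. This is the Dirichlet form of the Glauber dynamics that resamples each vertex at rate one. It is concave in $\mu$. We say that $\mu$ has \emph{Poincar\'e constant} $C$ if $\Var_\mu f\le C\,\mathcal D_\mu(f)$ for all $f$.

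\subsection{Localization}

The next lemma is a form of the variance conservation principle of~\cite{CE22}, for event-based schemes as in~\cite{CJMYZ26}. We include a proof. Let $\mathcal A$ be a finite family of events with intensities $c_A\in[0,2]$. For $s\ge0$ and $\mathcal S\subseteq\mathcal A$ whose intersection has positive probability, define
\[
\mu_{s,\mathcal S}(\sigma)\propto\mu(\sigma)\exp\Big(-s\sum_{A\in\mathcal A}c_A\ind[\sigma\in A]\Big)\prod_{A\in\mathcal S}\ind[\sigma\in A].
\]

\begin{lemma}\label{lem:local}
Suppose that for all $0<s<s_1$, all $\mathcal S$, and all $A\in\mathcal A$ with $\mu_{s,\mathcal S}(A)>0$,
\begin{equation}\label{eq:row}
\sum_{B\in\mathcal A}\big|\mu_{s,\mathcal S}(B\mid A)-\mu_{s,\mathcal S}(B)\big|\le L(s).
\end{equation}
If every $\mu_{s_1,\mathcal S}$ has Poincar\'e constant $C$, then $\mu$ has Poincar\'e constant $C\exp\big(2\int_0^{s_1}L(s)\,ds\big)$.
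\end{lemma}

\begin{proof}
Sample $\sigma\sim\mu$. For each event $A$ containing $\sigma$, run an independent Poisson clock of intensity $c_A$. Given the rings up to time $s$, the law of $\sigma$ is $\mu_s=\mu_{s,\mathcal S}$, where $\mathcal S$ is the set of events whose clocks have rung. Thus $\E_{\mu_s}f$ is a martingale. Clock $A$ rings with conditional intensity $c_A\mu_s(A)$, and the martingale then jumps by $u_A=\Cov_{\mu_s}(f,\ind_A)/\mu_s(A)$. We set $u_A=0$ if $\mu_s(A)=0$. It follows that
\[
\frac d{ds}\E[\Var_{\mu_s}f]=-\E\sum_Ac_A\mu_s(A)u_A^2.
\]
Let $g=\sum_Au_A\ind_A$ and $\Sigma=\sum_A\mu_s(A)u_A^2=\Cov_{\mu_s}(f,g)$. By \eqref{eq:row},
\[
\Var_{\mu_s}g\le\sum_Au_A^2\sum_B|\Cov_{\mu_s}(\ind_A,\ind_B)|\le L(s)\Sigma.
\]
Cauchy--Schwarz gives $\Sigma\le L(s)\Var_{\mu_s}f$. Integrating, $\Var_\mu f\le e^{2\int L}\,\E[\Var_{\mu_{s_1}}f]$. Finally, $\E[\Var_{\mu_{s_1}}f]\le C\,\E[\mathcal D_{\mu_{s_1}}(f)]\le C\,\mathcal D_\mu(f)$ by concavity.
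\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}, part 2}

We apply Lemma~\ref{lem:local} twice. Constants depend only on $\Delta$.

\paragraph{Instances with all rates at most $\theta_0$.} Let $A_v$ be the event $\sigma_v=1$ if $\lambda_v\le1$, and the event $\sigma_v=0$ otherwise. Give these events intensity $1$, and take $s_1=\ln(2n\cdot3^\Delta)$. Each $\mu_{s,\mathcal S}$ comes from $G$ by pinning vertices and changing fields. The left side of \eqref{eq:row} is the change in the expectation of a local function $\sum_v\pm\ind_{A_v}$ when one more vertex is pinned. Lemma~\ref{lem:influence} therefore gives $L(s)=O(1)$.

At time $s_1$, for each unpinned $v$, the event $A_v$ has probability at most $3^\Delta e^{-s_1}=1/(2n)$ given any values of the other vertices. So the Dobrushin influences of any vertex sum to at most $\frac12$, and path coupling gives Poincar\'e constant $2$ (see \cite[Chapters 13 and 14]{LP17}). By Lemma~\ref{lem:local}, all instances with rates at most $\theta_0$ have Poincar\'e constant $n^{O(1)}$.

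\paragraph{General instances.} For each edge $e$ with $|e|\le4$ and each $\tau\in\{0,1\}^e$, take the event $\sigma_e=\tau$ with intensity $\ln(w_e(\tau)/\beta)\in[0,\ln3]$. Let $s_1=1$. Then $\mu_{s,\mathcal S}$ is a pinning of the instance in which each such $w_e$ is replaced by $w_e^{1-s}$. The penalties of these edges are at most
\[
1-\beta^{1-s}\le(1-\beta)(1-\beta s)\le\frac2\Delta\Big(1-\frac s3\Big).
\]
All other edges have rate at most $\theta_0$. Thus every rate is at most $1-s/1500$.

The events of one edge are disjoint, so any sum $\sum_B\pm\ind_B$ is local. Conditioning on an event pins at most four vertices. Applying Lemma~\ref{lem:influence} to them one at a time bounds the left side of \eqref{eq:row} by $O(1/s)$. It is also at most $2|\mathcal E|\le2\Delta n$. We can therefore take $L(s)=O(\min\{1/s,n\})$, and $\int_0^1L=O(\log n)$. At time $1$ the edges of size at most four have no penalty, so the previous paragraph applies. Hence $\mu_G$ has Poincar\'e constant $n^{O(1)}$.

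\paragraph{Counting.} The discrete-time Glauber dynamics thus has relaxation time $n^{O(1)}$. It comes within total variation distance $\eps$ of $\mu_G$ after $n^{O(1)}\ln\big(1/(\eps\min_\sigma\mu_G(\sigma))\big)$ steps~\cite[Chapter 12]{LP17}. This is polynomial in the input size and $\ln(1/\eps)$. The same holds for every $G_{<j}$. Each factor in \eqref{eq:product} is the mean of a variable with values in $[\frac13,1]$, so averaging polynomially many samples for each factor gives an FPRAS. \qed

\appendix

\section{Proof of Lemma~\ref{lem:vertex}}\label{app:vertex}

The case $\Delta=2$ is trivial, so let $d\ge2$. Since $\varphi(0)>0$, we may add zeros and assume $k=d$. Let $h=\sum_ix_i$, so that $|h|\le\ln9$. By concavity,
\[
\sum_i\varphi(x_i)\le1-\frac34(d^2-1)\sinh^2\frac h{2d}\le1.
\]
We claim that $(d^2-1)\sinh^2\frac h{2d}\ge3\sinh^2\frac h4$. For $d=2$ this is an equality. For $d\ge3$ the left side is at least $\frac29h^2$. Since $\sinh(t)/t$ increases for $t>0$ and $\sinh\frac{\ln9}4=1/\sqrt3$, the right side is at most $h^2/(\ln9)^2<\frac29h^2$.

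Now put $t=e^{|h|/2}\in[1,3]$. Then
\[
3\sinh^2\frac h4-\Big(\frac{t^2}8-\frac16\Big)=\frac{3(t-1)^2}{4t}-\frac{t^2}8+\frac16=\frac{(3t-4)^2(10-3t)+2}{216\,t}>0.
\]
Hence $\sum_i\varphi(x_i)\le1-\frac34\big(\frac{t^2}8-\frac16\big)=\frac98-\frac3{32}e^{|h|}$. \qed

\section{Completion of the Proof of Lemma~\ref{lem:half}}\label{app:three}

Let $\Xi$ be $(1+y+z)(\frac12-\frac38\delta^2)$ minus the right side of \eqref{eq:three2}. We must show that $\Xi\ge0$. Put
\[
w=\frac{y+z}2,\qquad s=\frac{y-z}2,\qquad\xi=t_1-t_0.
\]
Then $|\xi|\le1$, $|s|\le\min\{w,1-w\}$, $\delta=w\xi+s$ and $\delta'=((2w+1)\xi+2s)/3$. Also
\begin{align*}
t_1y(1-y)+t_0z(1-z)&=w(1-w)-s^2+(1-2w)\xi s,\\
2yz\sqrt{t_0t_1}=(w^2-s^2)\sqrt{1-\xi^2}&\ge w^2-s^2-w^2\xi^2.
\end{align*}
Expanding gives $\Xi\ge C_0+C_1\xi^2+C_2s^2+C_3\xi s$, where
\begin{align*}
C_0&=\frac12-\frac{13}8w+\frac{45}{32}w^2,&
C_1&=w\Big(\frac16+\frac w{96}-\frac{w^2}{12}\Big),\\
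C_2&=\frac{15}{32}-\frac w{12},&
C_3&=\frac98(2w-1)-\frac{w(2w+1)}{12}.
\end{align*}
The coefficients $C_1,C_2$ are nonnegative, and $C_0>0$ because its discriminant is $-\frac{11}{64}$. With $D=|C_3|-2\sqrt{C_1C_2}$ we have $\Xi\ge C_0-D|\xi s|$. We are done if $D\le0$, so assume $D>0$.

If $w\le\frac12$, then $C_1\ge\frac7{24}w^2$ and $C_2\ge\frac{41}{96}$, so $2\sqrt{C_1C_2}\ge\frac23w$. Also $|C_3|\le\frac98(1-2w)+\frac w6$. Thus $D\le\frac98-\frac{11}4w$, and
\[
\Xi\ge C_0-wD\ge\frac12-\frac{11}4w+\frac{133}{32}w^2>0,
\]
since the discriminant is $-\frac34$.

If $w\ge\frac12$, then $C_1\ge\frac1{12}w^2$ and $C_2\ge\frac13$, so $2\sqrt{C_1C_2}\ge\frac w3$. Also $-\frac w4\le C_3\le\frac98(2w-1)-\frac w6$. As $D>0$, this gives $D\le\frac74w-\frac98$, and
\[
\Xi\ge C_0-(1-w)D\ge\frac{13}8-\frac92w+\frac{101}{32}w^2>0,
\]
since the discriminant is $-\frac{17}{64}$. \qed

\section{Proof of Proposition~\ref{prop:field}}

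We use the following result of Sly and Sun~\cite{SS14} (Theorem~2 of the arXiv version and the strengthening stated after it). For $\Delta\ge3$ and $0<\beta'<1-\frac2\Delta$, there is $c>0$ such that, unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm approximates the Ising partition function with parameters $(\beta',1)$ within a factor $e^{cn}$ on $n$-vertex $\Delta$-regular graphs. We take $\beta'=\sqrt\beta$. Replacing vertices by blocks of twins is a standard device; see, for example,~\cite{BGGGS19}.

For a $\Delta$-regular graph $(V,E)$ with $n$ vertices, let
\[
Y(\xi)=\sum_{\sigma\in\{0,1\}^V}\xi^{|\sigma|}\prod_{uv\in E}\beta^{\sigma_u\sigma_v}.
\]
We have $\beta^{\sigma_u\sigma_v}=(\sqrt\beta)^{\ind[\sigma_u=\sigma_v]}\beta^{(\sigma_u+\sigma_v-1)/2}$. So at $\xi_0=\beta^{-\Delta/2}$, the value $Y(\xi_0)$ is $\beta^{-|E|/2}$ times the Ising partition function with parameters $(\sqrt\beta,1)$.

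Replace each vertex by a block of $k=\lceil\lambda\ln(1+1/\xi_0)\rceil$ vertices, and each edge by the union of its two blocks. This gives a hypergraph $G$ of maximum degree $\Delta$. In a block, the all-$1$ assignment has field weight $\lambda^k$, and the others have total weight $N=(1+\lambda)^k-\lambda^k$. Dropping the penalty on all-$0$ hyperedges increases $Z(G)$. Forbidding all-$0$ blocks decreases it. Hence
\[
(N-1)^n\,Y\Big(\frac{\lambda^k}{N-1}\Big)\le Z(G)\le N^n\,Y\Big(\frac{\lambda^k}N\Big).
\]
As $\lambda\to\infty$, we have $N\to\infty$ and $\lambda^k/N\to\xi_0$. The derivative of $\ln Y$ with respect to $\ln\xi$ lies in $[0,n]$. So for all sufficiently large $\lambda$, independently of the graph,
\[
\big|\ln Z(G)-n\ln N-\ln Y(\xi_0)\big|\le cn/2.
\]
An FPRAS for $Z(G)$ would then approximate $Y(\xi_0)$ within a factor $e^{cn}$, which implies $\mathrm{NP}=\mathrm{RP}$. \qed

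\end{document}
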